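\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\FF}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PG}{PG}

\title{The minimal polarized embeddings of shadow spaces\\ of Moufang buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the $K$-shadow space of the building of an untwisted Chevalley group over a field $\FF$. Blok proved that if $\Gamma$ has an absolute embedding, then the irreducible module $L(\lambda_K)$ is its only minimal polarized embedding. We remove the hypothesis on absolute embeddings and allow any irreducible spherical Moufang building of rank at least $2$. The minimal polarized embeddings over a field $\DD$ correspond to the ways of making the panels with type in $K$ into projective lines over $\DD$, invariantly under the group. Just one finite geometry is excluded, and for it we classify the polarized embeddings up to a common cover.

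For Chevalley groups, twisted or not, all minimal polarized embeddings are irreducible modules, which we list. In the untwisted case there are $|\Aut(\FF)|^{|K|-1}$ of them. It follows that $\Gamma$ has no absolute embedding when $|K|>1$ and $\Aut(\FF)\ne1$, as expected by Pasini. We prove the converse when $K$ contains no adjacent nodes and the type is not $G_2$.

\medskip\noindent
Mathematics Subject Classification (2020): Primary 51E24; Secondary 51A45, 20G05.
\end{abstract}

\section{Introduction and preliminaries}

\subsection{Basic definitions}

\paragraph{Embeddings}
Fields are commutative, and all embeddings in this paper are over fields. An \emph{embedding} of a point-line geometry over $\DD$ is an injective map $e$ from its points to the $1$-spaces of a $\DD$-space $V$, such that the image spans $V$ and lines go onto lines. We say that $e$ \emph{covers} $e'$, and that $e'$ is a \emph{quotient} of $e$, if $e'=\tau\circ e$ for a semilinear map $\tau$. If $\tau$ is bijective, the embeddings are \emph{isomorphic}. Every embedding has a universal cover, its \emph{hull} \cite{Ro87}. Hulls are also called \emph{relatively universal} embeddings. An \emph{absolute} embedding is one that covers all embeddings.

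\paragraph{Buildings and shadow spaces}
Throughout, $\De$ is a thick irreducible spherical Moufang building of rank at least $2$, viewed as a set of chambers. It has type set $I$, Weyl group $W=\langle r_i\mid i\in I\rangle$, longest element $w_0$ and Weyl distance $\delta$. The group generated by its root groups is $G$. By the classification \cite{Ti74,TW}, each rank $2$ residue is a digon or a Moufang $n$-gon with $n\in\{3,4,6,8\}$. Moreover, either all panels are infinite, or $\De$ belongs to a finite Chevalley group, twisted or untwisted.

Fix a non-empty set $K\subseteq I$. A \emph{$K$-panel} is a panel whose type lies in $K$. The points of the \emph{$K$-shadow space} $\Gamma$ are the residues of type $I-K$. Each $K$-panel determines a line, which consists of the points meeting it.

\paragraph{Chevalley groups}
By a Chevalley group over $\FF$, twisted or untwisted, we mean the group generated by the root groups in a simply connected, quasi-split, absolutely simple group over $\FF$, or a Ree group ${}^2F_4(\FF)$. Each $k\in I$ then corresponds to an orbit of nodes of the untwisted diagram. The rank one group $G_k$ is $\SL_2(\FF_k)$ for a field $\FF_k\supseteq\FF$, with two exceptions: the unitary node of ${}^2A_{2m}$ and the Suzuki node of ${}^2F_4$. We call these two nodes \emph{exceptional}. In the untwisted case $\FF_k=\FF$, and we write $\lambda_K=\sum_{k\in K}\lambda_k$ for the sum of the fundamental weights in $K$.

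\subsection{Main definitions}

For a chamber $y$ put
\[
O(y)=\{x\in\De\mid \delta(y,x)\in w_0W_{I-K}\}.
\]
This is a union of points of $\Gamma$. The points outside $O(y)$ form a \emph{singular hyperplane} $H(y)$. If a $K$-panel $M$ meets $O(y)$, then $\proj_My$ is its only chamber outside $O(y)$. The set $O(y)$ depends only on the \emph{dual point} containing $y$, that is, on the residue on $y$ whose type is opposite to $I-K$.

\begin{definition}[\cite{Bl}]
An embedding is \emph{polarized} if every $H(y)$ is the preimage of a hyperplane of $V$. It is \emph{minimal polarized} if, in addition, it has no proper polarized quotient.
\end{definition}

\begin{definition}
A \emph{$\DD$-structure} on $\Gamma$ assigns to each $K$-panel a bijection onto $\PG(1,\DD)$, given up to $\PGL_2(\DD)$. It is \emph{invariant} if every element of $G$ preserves all the resulting cross ratios. Two structures are \emph{equivalent} if one arises from the other by applying a single automorphism of $\DD$ on all panels.
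\end{definition}

Every embedding over $\DD$ induces a $\DD$-structure. To give an invariant structure is to give, for each $k\in K$, an identification of one $k$-panel with $\PG(1,\DD)$, up to $\PGL_2(\DD)$, under which its stabilizer acts inside $\PGL_2(\DD)$.

\subsection{Main results and organization of the paper}

Blok \cite[Theorem 5]{Bl} showed, for untwisted Chevalley groups, that $L(\lambda_K)$ is the unique minimal polarized embedding of $\Gamma$ provided that $\Gamma$ has an absolute embedding. Our first theorem needs neither assumption. We write $\Gamma_0$ for the shadow space with $K=I$ of the hexagon $G_2(\FF_3)$.

\begin{mainthm}\label{A}
Let $\Gamma$ be any shadow space of $\De$ and let $\DD$ be a field.
\begin{itemize}
\item[(a)] The structure induced by a polarized embedding over $\DD$ is invariant.
\item[(b)] Every invariant $\DD$-structure is induced by a polarized embedding.
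\item[(c)] Two polarized embeddings over $\DD$ have isomorphic hulls if and only if their structures are equivalent.
\item[(d)] Let $\Gamma\ne\Gamma_0$. Then every polarized embedding has a unique minimal polarized quotient. The isomorphism classes of minimal polarized embeddings over $\DD$ correspond bijectively to the equivalence classes of invariant $\DD$-structures.
\end{itemize}
\end{mainthm}

For Chevalley groups the answer can be written out. Given field isomorphisms $\sigma_k\colon\FF_k\to\DD$ for $k\in K$, we define in Section~\ref{s:weyl} a module $L_\sigma$. It is the top of the highest weight submodule in a tensor product of fundamental modules, the $k$-th factor being twisted by $\sigma_k$. The next theorem deals with Problem~(1) of \cite{Bl}, and with the irreducibility asked for in Problem~(2) in the case of these groups.

\begin{mainthm}\label{B}
Let $\De$ belong to a twisted or untwisted Chevalley group, and let $\Gamma\ne\Gamma_0$. If $K$ contains an exceptional node, then $\Gamma$ has no polarized embedding. Otherwise the minimal polarized embeddings of $\Gamma$ over $\DD$ are exactly the embeddings in the modules $L_\sigma$. These modules are irreducible. Two families $\sigma,\sigma'$ give isomorphic embeddings if and only if there is $\rho\in\Aut(\DD)$ with $\sigma'_k=\rho\sigma_k$ for all $k\in K$.
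\end{mainthm}

\begin{maincor}\label{C}
Let $\De$ belong to an untwisted Chevalley group over $\FF$.
\begin{itemize}
\item[(a)] If $\Gamma\ne\Gamma_0$, then $\Gamma$ has exactly $|\Aut(\FF)|^{|K|-1}$ minimal polarized embeddings. Thus $L(\lambda_K)$ is the only one if and only if $|K|=1$ or $\Aut(\FF)=1$.
\item[(b)] If $|K|>1$ and $\Aut(\FF)\ne1$, then $\Gamma$ has no absolute embedding.
\end{itemize}
\end{maincor}

The proofs use the polarized condition only on residues of rank $2$, where it is often automatic. This yields a statement about all embeddings.

\begin{mainthm}\label{D}
Suppose that no two nodes of $K$ are adjacent and that $\De$ is not a hexagon or an octagon. Then the hull of every embedding of $\Gamma$ is polarized. The relatively universal embeddings over $\DD$ correspond bijectively to the equivalence classes of invariant $\DD$-structures. If $\De$ belongs to an untwisted Chevalley group over $\FF$, then $\Gamma$ has an absolute embedding if and only if $|K|=1$ or $\Aut(\FF)=1$.
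\end{mainthm}

\paragraph{Earlier work}
Minimal polarized embeddings of dual polar spaces were studied by Cardinali, De Bruyn and Pasini \cite{CDP}. Their uniqueness proof, like Blok's, passes through the absolute embedding of Kasikova and Shult \cite{KS}. Twisting one tensor factor by a field automorphism is due to Thas and Van Maldeghem \cite{TVM}, who classified the polarized embeddings of $A_{2,\{1,2\}}$ over finite fields. The construction was extended to $A_{n,\{1,n\}}$ in \cite{DSV}. Embeddings of hexagons that are both flat and polarized are classified in \cite{SVM}; we do not assume flatness.

Pasini \cite{Pa23} proved Corollary~\ref{C}(b) for $A_{n,\{1,n\}}$. In \cite[\S2]{Pa26} he states that it most likely holds in general, and reports that Giuzzi and he have proved it when $K$ contains two nodes not joined by a multiple bond. For $|K|=1$, the existence statement in Theorem~\ref{D} is that of \cite{KS}. For $A_{n,\{1,n\}}$ with $n\ge3$ it was known over prime fields \cite{BP}. It was conjectured in \cite{Pa23} that the natural embedding of this geometry is absolute whenever $\Aut(\FF)=1$. Derivations of $\FF$ make it necessary to replace that embedding by its hull (see \cite{Pa26}), and Theorem~\ref{D} proves the conjecture in this form for $n\ge3$.

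We borrow the language of presheaves from Ronan and Smith \cite{RS}. The idea of gluing local data along circuits comes from \cite{Ro87,KS}.

\paragraph{Organization}
Section~\ref{s:pre} turns the polarized condition into an identity for cross ratios. Section~\ref{s:weyl} constructs the modules $L_\sigma$. The main step is Section~\ref{s:inv}, where the identity is shown to force invariance. Theorems \ref{A} and~\ref{B} are proved in Section~\ref{s:min}, and Corollary~\ref{C} and Theorem~\ref{D} in Section~\ref{s:abs}.

\paragraph{Problems}
We do not settle the following.
\begin{itemize}
\item[(1)] Find the minimal polarized embeddings of $\Gamma_0$. By Theorem~\ref{A} they all have the same hull.
\item[(2)] Extend Theorem~\ref{A} to embeddings over non-commutative division rings.
\item[(3)] Decide whether an absolute embedding exists in the cases left by Corollary~\ref{C} and Theorem~\ref{D}.
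\end{itemize}

\section{Presheaves and singular hyperplanes}\label{s:pre}

\subsection{Holonomy}

A \emph{presheaf} $\cF$ consists of a $1$-dimensional $\DD$-space $V_x$ for each chamber $x$, a space $V_M$ for each panel $M$, and injections $V_x\to V_M$ for $x\in M$. If $M$ is a $K$-panel, we require that $\dim V_M=2$ and that $x\mapsto V_x$ is a bijection onto the $1$-spaces of $V_M$. Otherwise we require $\dim V_M=1$.

A presheaf induces a $\DD$-structure, and every $\DD$-structure arises in this way. An embedding has an obvious presheaf. Its hull is the quotient of $\bigoplus_MV_M$ in which the images of each $V_x$ are identified \cite{Ro87}, so the hull depends only on the presheaf. Conversely, an embedding and its quotients have isomorphic presheaves, up to an automorphism of $\DD$.

A \emph{section} is a family of linear forms on the $V_M$ that agree on each $V_x$. We call $\cF$ \emph{polarized} if for each chamber $y$ there is a section $\phi_y$ that is non-zero on $V_x$ exactly when $x\in O(y)$. The presheaf of a polarized embedding is polarized.

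Let $x,x'\in O(y)$ lie in a panel $M$. Take a non-zero form $\ell$ on $V_M$, vanishing on $\proj_My$ if $M$ is a $K$-panel. There is a unique isomorphism $V_x\to V_{x'}$ that preserves $\ell$. Composing these maps along a closed gallery $\gamma$ in $O(y)$ gives a scalar $\hol_y(\gamma)\in\DD^*$.

For chambers of a $K$-panel with $\{x,x'\}\cap\{z,z'\}=\emptyset$, the cross ratio is
\[
[x,x';z,z']=\frac{\ell_z(v)\,\ell_{z'}(v')}{\ell_{z'}(v)\,\ell_z(v')},
\]
where $v,v'$ span $V_x,V_{x'}$ and the forms $\ell_z,\ell_{z'}$ have kernels $V_z,V_{z'}$. If $\gamma=(x_0,\dots,x_m)$ is closed and lies in $O(y)\cap O(y')$, the definitions give
\begin{equation}\label{e:hol}
\frac{\hol_y(\gamma)}{\hol_{y'}(\gamma)}=\prod_i\,[x_{i-1},x_i;\proj_{M_i}y,\proj_{M_i}y'],
\end{equation}
the product being over the steps that take place in a $K$-panel $M_i$.

\begin{lemma}\label{l:flat}
A presheaf is polarized if and only if $\hol_y(\gamma)=1$ for every $y$ and every closed gallery $\gamma$ in $O(y)$. In that case the product in \eqref{e:hol} equals $1$.
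\end{lemma}

\begin{proof}
On each panel meeting $O(y)$, the section $\phi_y$ can serve as $\ell$, so the holonomy is trivial. Conversely, choose a non-zero form on one $V_x$ in each connected component of $O(y)$, transport it through that component, and take zero outside $O(y)$. On each panel these forms are the restrictions of a multiple of $\ell$, or of zero.
\end{proof}

\begin{lemma}\label{l:min}
A polarized presheaf $\cF$ is the presheaf of a polarized embedding $e_\cF$. If $|\DD|=2$ or all the sets $O(y)$ are connected, then every polarized embedding with presheaf $\cF$ covers $e_\cF$.
\end{lemma}

\begin{proof}
Choose sections $\phi_y$, and map each $V_M$ to $\DD^{\De}$ by $v\mapsto(\phi_y(v))_y$. All chambers of a point yield the same $1$-space. Given distinct points $p$ and $q$, take an apartment meeting both, and in it a chamber $y$ opposite a chamber of $p$. Then $p\notin H(y)$ and $q\in H(y)$. So distinct points have distinct images, and each $V_M$ is mapped injectively. This defines $e_\cF$, and the coordinate forms show that it is polarized.

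Under the extra hypothesis each $\phi_y$ is unique up to a scalar. For a polarized embedding in $V$ with presheaf $\cF$, the $\phi_y$ therefore come from forms on $V$. The resulting map $V\to\DD^\De$ is the required cover.
\end{proof}

A residue $R$ of type $J$ is a building, and we equip it with the type set $K\cap J$. We call $\cF$ \emph{locally polarized} if its restriction to every rank $2$ residue is polarized. The following is essentially \cite[Theorem 2]{Bl}.

\begin{lemma}\label{l:res}
A polarized presheaf is locally polarized.
\end{lemma}

\begin{proof}
Let $y\in R$, let $w_J$ be the longest element of $W_J$, and choose $\tilde y$ with $\delta(\tilde y,y)=w_0w_J$. Then $\delta(\tilde y,x)=w_0w_J\delta(y,x)$ for $x\in R$. So $O(\tilde y)\cap R$ is the set $O(y)$ computed in $R$, and we may restrict $\phi_{\tilde y}$.
\end{proof}

\subsection{Chambers opposite a finite set}

We use the conventions of \cite{TW} for a Moufang $n$-gon. It is a graph whose vertices are the panels and whose edges are the chambers. The vertices of an apartment are labelled by the integers modulo $2n$. The root group $U_i$ fixes all neighbours of $i+1,\dots,i+n-1$. It is sharply transitive on the neighbours of $i$ other than $i+1$, and on the neighbours of $i+n$ other than $i+n-1$. The group $\langle U_i,U_{i+n}\rangle$ contains an element $\mu_i$ that conjugates each $U_j$ to $U_{2i+n-j}$.

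For a set $Y$ of chambers, $\Op(Y)$ denotes the set of chambers opposite every member of $Y$.

\begin{lemma}\label{l:conn}
If all panels of $\De$ are infinite and $Y$ is finite, then $\Op(Y)$ is non-empty and connected.
\end{lemma}

\begin{proof}
We first prove connectedness in rank $2$. The case of a digon is clear, so consider a Moufang $n$-gon. Call a vertex \emph{good} if it is opposite a vertex of each member of $Y$. A chamber lies in $\Op(Y)$ exactly when both its vertices are good. A good vertex has at most $|Y|$ bad neighbours. We show by induction on $d$ that two good vertices at distance $d$ are joined by a path of good vertices.

Let $d\ge2$. Label the two vertices $m$ and $n+1$, where $m=n+1-d$. They are fixed by $T=U_1\cdots U_m$. This group is solvable, so it carries a finitely additive right-invariant probability measure $\nu$ defined on all subsets. For $1\le j\le m$, let $(v,v')$ be one of the pairs $(j,j-1)$ and $(n+j,n+j+1)$, and put
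\[
E=\{u\in T\mid uv\text{ is good and }uv'\text{ is bad}\}.
\]
Each coset $uU_j$ meets $E$ in at most $|Y|$ elements. Summing over $N$ right translates of $E$ by elements of $U_j$ gives $N\nu(E)\le|Y|$ for every $N$. Hence $\nu(E)=0$, and some $u\in T$ lies outside all $2m$ sets $E$. The images under $u$ of the paths $(m,\dots,0)$ and $(n+1,\dots,n+1+m)$ are then good. Their far ends are at distance $d-2$, which completes the induction.

In arbitrary rank, let $f(x)$ be the sum over $y\in Y$ of the diameter of $\De$ minus the distance from $x$ to $y$. Put $\De_m=\{x\mid f(x)\le m\}$. Let $R$ be a residue, and suppose that $x\in R$ is not opposite in $R$ to every $\proj_Ry$. Then $x$ is the projection of some $y\in Y$ on a panel of $R$. All but finitely many chambers of that panel have a smaller value of $f$. With $R=\De$ this shows that $\De_0=\Op(Y)$ is non-empty. With $R$ of rank $2$ it shows that each $R\cap\De_m$ is connected or empty.

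We finish by the usual local-to-global argument (cf.\ \cite{MR}). Suppose that $\De_m$ is connected and $m\ge1$. For $x\in\De_m$, let $D(x)\ne\emptyset$ be the set of chambers of $\De_{m-1}$ equal or adjacent to $x$. Any two of them lie in a rank $2$ residue, so they are connected in $\De_{m-1}$. If $x,x'\in\De_m$ are adjacent, choose a rank $2$ residue containing $x$, $x'$ and a member of $D(x)$. It also contains a member of $D(x')$, and these two members are connected in $\De_{m-1}$. Hence $\De_{m-1}$ is connected.
\end{proof}

\section{The twisted Weyl embeddings}\label{s:weyl}

In this section $\De$ belongs to a Chevalley group, twisted or untwisted, which we also denote by $G$. Let $B,B^-$ be opposite Borel subgroups, with unipotent radicals $U,U^-$.

\begin{lemma}\label{l:hua}
If $k$ is exceptional, then a $k$-panel has no invariant $\DD$-structure. Otherwise, each invariant $\DD$-structure on the $k$-panel $\PG(1,\FF_k)$ is induced by a unique field isomorphism $\FF_k\to\DD$.
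\end{lemma}

\begin{proof}
A root group fixes one chamber, say $\infty$, and is sharply transitive on the others. It must therefore act as the full translation group of $\DD$. This is impossible for an exceptional node, where the root group is non-abelian or has elements of order $4$.

In the other cases, let $\beta\colon\PG(1,\FF_k)\to\PG(1,\DD)$ be the bijection that defines the structure and fixes $0,1,\infty$. Since translations correspond to translations, $\beta$ is additive. The map $t\mapsto-1/t$ corresponds to an element of $\PGL_2(\DD)$ that exchanges $0$ and $\infty$ and sends $1$ to $-1$. Hence $\beta(t^{-1})=\beta(t)^{-1}$. By Hua's theorem \cite[Theorem 1.15]{Ar}, $\beta$ is a field isomorphism.
\end{proof}

Suppose that $K$ contains no exceptional node. For $k\in K$ choose a node in the corresponding orbit, taking the short one for ${}^2F_4$. Let $L_k$ be the irreducible module whose highest weight is the fundamental weight of that node. As a $G$-module it is defined over $\FF_k$ (see \cite{Ti71} for the quasi-split groups). Let $v_k$ be a highest weight vector, and let $\phi_k$ be the form that gives the coefficient of $v_k$. Standard weight theory gives the following facts.
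\begin{itemize}
\item Each of $v_k$ and $\phi_k$ generates a natural module for $G_k=\SL_2(\FF_k)$, and both are fixed by $G_j$ for $j\ne k$.
\item The groups $U$ and $U^-$ act unipotently and fix $v_k$ and $\phi_k$, respectively.
\item For $w\in W$ with representative $\dot w$, we have $\phi_k(\dot wv_k)\ne0$ if and only if $w\in W_{I-\{k\}}$.
\end{itemize}
Given isomorphisms $\sigma_k\colon\FF_k\to\DD$, form the module $\bigotimes_{k\in K}(\DD\otimes_{\sigma_k}L_k)$. Put $v=\bigotimes v_k$ and $\phi=\bigotimes\phi_k$. Let $V_\sigma$ be the submodule generated by $v$, and define
\[
L_\sigma=V_\sigma\Big/\bigcap_{g\in G}\ker(\phi\circ g|_{V_\sigma}).
\]

\begin{proposition}\label{p:weyl}
The map $gB\mapsto\langle gv\rangle$ gives a polarized embedding of $\Gamma$ in $L_\sigma$. Its structure is invariant and is induced by $\sigma_k$ on the standard $k$-panel. The module $L_\sigma$ is irreducible.
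\end{proposition}

\begin{proof}
By the first fact, the spaces $\langle gv\rangle\le V_\sigma$ form a presheaf $\cF$ with the stated structure. We have $\phi(gv)\ne0$ exactly when $g\in U^-W_{I-K}B$. This says that $gB\in O(y_0)$, where $y_0$ is the chamber fixed by $B^-$. So the translates of $\phi$ show that $\cF$ is polarized, and $L_\sigma$ is the space of the embedding $e_\cF$ built from them in Lemma~\ref{l:min}.

A non-zero submodule of $L_\sigma$ contains a non-zero $U$-fixed vector $u$, since $U$ acts unipotently. It suffices to show that $u'=u-\phi(u)v$ is zero. As $u'$ is fixed by $U$ and $G=B^-WU$, we need only show that $\phi(\dot wu')=0$ for all $w\in W$. We may take $w$ to be shortest in $W_{I-K}w$. The case $w=1$ is clear. Otherwise $r_kw$ is shorter than $w$ for some $k\in K$, and so $\dot wu'$ is fixed by $U^-\cap G_k$. In the natural $G_k$-module generated by $\phi$, we can write $\phi=\phi'\circ g-\phi'$ with $g\in U^-\cap G_k$. Hence $\phi(\dot wu')=0$.
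\end{proof}

\begin{remark}\label{r:L}
An irreducible module is determined by any one non-zero matrix coefficient, here $g\mapsto\phi(gv)$. So for untwisted $G$ and all $\sigma_k$ equal to the identity, $L_\sigma=L(\lambda_K)$. More generally, put $K_\rho=\{k\in K\mid\sigma_k=\rho\}$. The tensor product theorem \cite{St,BT} then identifies $L_\sigma$ with $\bigotimes_\rho\DD\otimes_\rho L(\lambda_{K_\rho})$.
\end{remark}

\section{The structure of a polarized embedding is invariant}\label{s:inv}

This section proves the following.

\begin{proposition}\label{p:inv}
The structure of a locally polarized presheaf is invariant.
\end{proposition}

Fix $k\in K$ and a $k$-panel $M$, with stabilizer $P$ in $G$. We assume $|\DD|\ge4$, since otherwise every bijection of projective lines preserves cross ratios.

Let $X$ be the group of functions $G\to\DD^*$. We write it additively and make it a $\mathbb ZG$-module by $(h\kappa)(g)=\kappa(gh)$. For distinct $c,d,z,z'\in M$, define $\kappa_{cd|zz'}\in X$ by
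\[
\kappa_{cd|zz'}(g)=[gc,gd;gz,gz'].
\]
Let $S$ be the subgroup of $G$ that fixes all these functions. We must show that $S=G$.

The group $P$ permutes the functions $\kappa_{cd|zz'}$ through its action on $M$. So $P$ normalizes $S$, and $S$ contains the kernel of that action. To test membership of $S$, it suffices to use one fixed pair $c,d$, because $z\mapsto[c,d;z,z']$ is a projective coordinate.

\subsection{Polygons: the Menelaus condition}

In this subsection and the next, $\De$ is a Moufang $n$-gon and the presheaf is polarized. We call the $k$-panels \emph{lines} and the other vertices \emph{points}, and we identify the chambers of a line with its points. Vertices of the types opposite to these are \emph{colines} and \emph{copoints}.

Let $\gamma$ be a closed path with points $x_0,\dots,x_m=x_0$ and lines $M_1,\dots,M_m$. For copoints $y,y'$ opposite all the $x_i$, put
\[
C(\gamma;y,y')=\prod_i\,[x_{i-1},x_i;\proj_{M_i}y,\proj_{M_i}y'].
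\]
We consider the following analogue of the theorem of Menelaus.
\begin{itemize}
\item[(M)] $C(\gamma;y,y')=1$ for all such $\gamma,y,y'$.
\end{itemize}
If $K=\{k\}$, then (M) holds by Lemma~\ref{l:flat}. If $K=I$, define $C^*$ in the same way with points and lines exchanged. For chambers $\{y,E\}$ and $\{y',E'\}$ in $\Op(\gamma)$, Lemma~\ref{l:flat} gives
\begin{equation}\label{e:both}
C(\gamma;y,y')\,C^*(\gamma;E,E')=1.
\end{equation}
In particular, $C(\gamma;y,y')=1$ when $E=E'$.

Label an apartment so that $M=1$, and put $a=2$, $b=0$ and $M^*=n+1$. Define
\[
Q=U_2\cdots U_n,\qquad Q^-=U_{n+2}\cdots U_{2n},\qquad Q_a=U_2U_3,\qquad Q_b=U_{n-1}U_n .
\]
The group $Q$ fixes all neighbours of $M^*$, and its non-trivial elements move $M$. The group $Q^-$ fixes all points of $M$, so $Q^-\le S$. The group $Q_a$ fixes the line $N_a=3$ through $a$, and $Q_b$ fixes the line $N_b=2n-1$ through $b$. From now on, $\kappa$ stands for any of the functions $\kappa_{ab|zz'}$.

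\begin{lemma}\label{l:move}
If some element of $S$ moves $M$, then $S=G$.
\end{lemma}

\begin{proof}
Since $P$ is a maximal subgroup, $SP=G$. So $S$ is normal in $G$. It contains $Q^-$, and hence all root groups.
\end{proof}

\begin{lemma}\label{l:rel}
Assume {\rm(M)}.
\begin{itemize}
\item[(a)] If $s\in Q_a\cap Q_b$, then $s\in S$.
\item[(b)] If $s\in Q_a$ and $t\in Q_b$ commute, then $(s-1)(t-1)\kappa=0$.
\end{itemize}
If $K=I$, $s\in U_2$ and $t\in U_n$, then {\rm(b)} holds without assuming {\rm(M)}.
\end{lemma}

\begin{proof}
Let $y,y'$ be the projections of $z,z'$ on $M^*$. For $u\in Q$, they are opposite $ua$ and $ub$, and their projections on $uM$ are $uz$ and $uz'$. The lines $uN_a$ and $uN_b$ have distance $n-2$ from $M^*$. So $y$ and $y'$ have equal projections on them, and steps along these lines contribute $1$ to $C$.

For (a), use the closed path through $b,a,sa,sb$. It gives $\kappa(s)=\kappa(1)$. For (b), use the closed path through
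\[
b,\ a,\ sa,\ sb,\ stb,\ sta=tsa,\ ta,\ tb .
\]
Its lines are $M,N_a,sM,sN_b,stM,tN_a,tM,N_b$, where a step between equal points is omitted. It gives $\kappa(s)\kappa(t)=\kappa(1)\kappa(st)$. Translating by $g\in G$ gives the same identities at $g$.

If $s\in U_2$ and $t\in U_n$, then $sa=a$ and $tb=b$. Only the lines $M,sM,stM,tM$ remain. They are opposite $M^*$, so \eqref{e:both} applies with $E=E'=M^*$.
\end{proof}

\begin{lemma}\label{l:square}
If $s\in G$ centralizes $U_1$ and $(s-1)^2\kappa=0$ for all $\kappa$, then $s\in S$.
\end{lemma}

\begin{proof}
The group $U_1$ fixes $a$ and is transitive on the other points of $M$. So $(s-1)^2$ also annihilates $\kappa'=\kappa_{az|bz'}$. Fix $g\in G$. There are $\xi,\xi'\in\DD^*$ with $\kappa(gs^m)=\kappa(g)\xi^m$ and $\kappa'(gs^m)=\kappa'(g)\xi'^m$ for all integers $m$. The identity $[a,b;z,z']+[a,z;b,z']=1$ in $\DD$ gives
\[
\kappa(g)\xi^m+\kappa'(g)\xi'^m=1\quad\text{for all }m .
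\]
By the linear independence of characters, $\xi=1$.
\end{proof}

\begin{lemma}\label{l:M}
Condition {\rm(M)} implies $S=G$.
\end{lemma}

\begin{proof}
If $n\le4$, then $U_3\le Q_a\cap Q_b$, and Lemmas \ref{l:rel}(a) and~\ref{l:move} apply.

Let $n\in\{6,8\}$. For $s\in Q_a$, let $Y(s)$ be the group generated by the centralizers of $s$ in $Q_b$ and in $Q^-$. It fixes $(s-1)\kappa$, by Lemma~\ref{l:rel}(b) and because $Q^-\le S$. By Lemmas \ref{l:square} and~\ref{l:move}, it is enough to find $s\ne1$ in $Q_a$ that centralizes $U_1$ and lies in $Y(s)$.

\smallskip
\emph{Hexagons.} The root groups are alternately long and short. If $U_i$ is long, it commutes with $U_j$ for $|i-j|\le3$, and $[U_i,U_{i+4}]=U_{i+2}$ \cite[(16.8)]{TW}.

If $U_2$ is long, take $1\ne s\in U_2$. Then $Y(s)$ contains $U_5$, $U_{11}$ and $U_0$. So it contains $U_0^{\mu_5}=U_4$ and $[U_0,U_4]=U_2$.

If $U_3$ is long, take $1\ne s\in U_3$. Then $Y(s)$ contains $U_5$, $U_6$ and $U_0$. So it contains $U_5^{\mu_6}=U_1$ and $[U_1,U_5]=U_3$.

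\smallskip
\emph{Octagons.} The root groups are alternately additive groups of the field and groups of Suzuki type. Let $u_i$ generate the intersection of $U_i$ with the subgroup ${}^2F_4(2)$, and take $\mu_7$ in that subgroup. For $U_i$ of Suzuki type put $v_i=u_i^2$. Let $i$ be an index of Suzuki type and $j$ an index of the other type. The commutator relations of ${}^2F_4$ (\cite{Ti83}, \cite[(16.9)]{TW}) show that $U_j$ commutes with $U_{j\pm2}$ and $U_{j\pm4}$, that $v_i$ commutes with $U_l$ for $|i-l|\le4$, and that
\[
[v_i,u_{i\pm5}]=v_{i\pm2},\qquad [v_i,v_{i+6}]=v_{i+2}u_{i+3}v_{i+4},\qquad [u_j,u_{j+6}]=u_{j+2}u_{j+4}.
\]
The element $\mu_7$ maps the index $l$ to $6-l$.

If the even indices are of Suzuki type, take $s=u_3$. Then $Y(s)$ contains $U_7$, $U_{15}$ and $v_0$. So it contains, in turn,
\[
v_6,\qquad [v_0,v_6]=v_2u_3v_4,\qquad [v_2u_3v_4,u_7]=v_4,\qquad v_4^{\mu_7}=v_2,\qquad u_3 .
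\]
If the odd indices are of Suzuki type, take $s=v_3$. Then $Y(s)$ contains $U_7$, $U_{15}$ and $u_0$. So it contains, in turn,
\[
u_6,\qquad [u_0,u_6]=u_2u_4,\qquad [u_2u_4,v_7]=v_5,\qquad [v_5,u_0]=v_3 .
\]
In all four cases $s$ centralizes $U_1$.
\end{proof}

\subsection{Polygons with $K=I$}

\begin{lemma}\label{l:chamber}
If $K=I$, then $S=G$.
\end{lemma}

\begin{proof}
Suppose first that the panels are infinite. Given $\gamma,y,y'$ as in (M), extend $y$ and $y'$ to chambers of $\Op(\gamma)$. By Lemma~\ref{l:conn}, these are joined by a gallery in $\Op(\gamma)$. Each step keeps either the copoint or the coline, so \eqref{e:both} gives $C(\gamma;y,y')=1$. Thus (M) holds, and Lemma~\ref{l:M} applies.

Otherwise all panels have $q+1$ chambers, where $q=|\DD|\ge4$. Then $\De$ belongs to $A_2(q)$, $C_2(q)$ or $G_2(q)$. Steps 1 and~2 treat both types of panel for $n=3$, and one type for $n=4$ and $n=6$. Step~3 treats the remaining type.

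\smallskip
\emph{Step 1: $n=3$, or $n=6$ and $U_2$ is long.} Put $Z=Q$ if $n=3$, and $Z=U_4$ if $n=6$. In both cases $Z$ is central in $Q$. For $c\in M$, let $U^c\le Q$ be the conjugate of $U_2$ under $\langle U_1,U_{n+1}\rangle$ that corresponds to $c$. Thus $U^c$ fixes $c$, $U^a=U_2$ and $U^b=U_n$. Let $\phi_c$ be a section for the chamber $\{\proj_{M^*}c,M^*\}$. On a line $uM$ with $u\in Q$, it vanishes only at $uc$.

For distinct $c,d,d'\in M$ and $u\in Q$, let $\alpha_{c|dd'}(u)$ be the value of $\phi_d/\phi_{d'}$ at the chamber $\{uc,uM\}$. In the panel $uc$, the sections $\phi_d$ and $\phi_{d'}$ vanish on the same chamber, namely the projection of $M^*$. They are therefore proportional there, and $\alpha_{c|dd'}$ is invariant under right translation by $U^c$. Computing on the line $uM$ gives, in multiplicative notation,
\begin{equation}\label{e:three}
\kappa_{cd|zz'}=\alpha_{c|zz'}/\alpha_{d|zz'}\ \text{ on }Q,\qquad
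\alpha_{c_1|c_2c_3}\,\alpha_{c_2|c_3c_1}\,\alpha_{c_3|c_1c_2}=-1 .
\end{equation}
The module of functions $Q\to\DD^*$ has order prime to $q$. So each subgroup $T\le Q$ defines an averaging idempotent $\epsilon_T$ on it. Apply $1-\epsilon_Z$ to the second identity in \eqref{e:three}. In additive notation we obtain
\[
\alpha_1+\alpha_2+\alpha_3=0,\qquad \epsilon_Z\alpha_i=0,\qquad \alpha_i\text{ is fixed by }U^{c_i}.
\]
We claim that $\alpha_1=0$. Write $\epsilon$ for the idempotent of $U^{c_1}$. If $n=3$, then $U^{c_1}U^{c_i}=Z$ for $i=2,3$, and applying $\epsilon$ proves the claim.

Let $n=6$. Commutation is an $\FF_q$-bilinear form on $Q/Z$, and the groups $U^c$ map to pairwise non-orthogonal $1$-spaces. So there are additive parametrizations $\zeta$ of $Z$ and $f_i$ of $U^{c_i}$ by $\FF_q$ such that
\[
[f_1(t),f_2(u)]=[f_1(t),f_3(u)]=\zeta(tu).
\]
The elements $r(u)=f_2(-u)f_3(u)$ centralize $U^{c_1}$. They satisfy $r(u)r(t)=r(u+t)\zeta(\eta ut)$ for a constant $\eta\ne0$. For $u\ne0$ we have $\epsilon f_2(-u)\epsilon=\epsilon_Zf_2(-u)\epsilon$. Applying $\epsilon f_2(-u)$ to our relation therefore gives
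\[
\epsilon\alpha_2+r(u)\beta=0\quad\text{for all }u\ne0,\qquad\text{where }\beta=\epsilon\alpha_3 .
\]
It follows that $r(t)\beta=\zeta(\eta ut)\beta$ whenever $u\ne0$ and $u+t\ne0$. Choose distinct $\lambda,\lambda'\in\FF_q-\{0,-1\}$, and take $u=\lambda t$ and $u=\lambda't$. Then $\beta$ is fixed by $\zeta(\eta(\lambda-\lambda')t^2)$ for all $t$. These elements generate $Z$, so $\beta=\epsilon_Z\beta=0$. Hence $\epsilon\alpha_2=0$, and $\alpha_1=\epsilon\alpha_1=0$.

So every $\alpha_{c|dd'}$ is $Z$-invariant, and by \eqref{e:three} so is $\kappa$ on $Q$. The same holds for the pull-back of the presheaf along any $g\in G$. Thus $Z\le S$, and $S=G$ by Lemma~\ref{l:move}.

\smallskip
\emph{Step 2: $n=4$ and the lines are the totally isotropic lines of a symplectic space.} Here $\langle U_2,U_6\rangle$ and $\langle U_4,U_0\rangle$ are commuting copies of $\SL_2(q)$, and $P$ induces $\PGL_2(q)$ on $M$. Coordinatize $M$ by $\PG(1,\FF_q)$ with $a=0$ and $b=\infty$, and choose $\lambda\in\FF_q^*$ with $\lambda^2\ne1$. The two copies of $\SL_2(q)$ contain diagonal elements $h$ and $h'$, respectively, that both induce $t\mapsto\lambda t$ on $M$. Put $\theta=(h-1)\kappa=(h'-1)\kappa$.

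For $t\in U_4$, the element $(t-1)\kappa$ is fixed by $U_2$, by Lemma~\ref{l:rel}. It is also fixed by $U_6\le Q^-$, and hence by $h$. So $\theta$ is fixed by $U_4$. Using $h'$ we see in the same way that it is fixed by $U_2$. It is also fixed by $Q^-$, which $h$ normalizes. These groups generate $G$, so $G$ fixes $\theta$.

Let $w\in P$ induce $t\mapsto zz'/t$ on $M$. It fixes $\kappa$ and inverts the action of $h$ on $M$. Hence
\[
\theta=w\theta=(h^{-1}-1)\kappa=-\theta,\qquad\text{so}\qquad (h^2-1)\kappa=2\theta=0 .
\]
Thus $S\cap P$ induces a non-trivial normal subgroup of $\PGL_2(q)$. That subgroup contains ${\rm PSL}_2(q)$, so $U_1\le S$.

Now let $1\ne s\in U_2$. The element $(s-1)\kappa$ is fixed by $U_4$, and by every $g\in S$ with $s^{-1}gs\in S$. The latter include $U_0$, $U_1$ and $U_7$, since $[U_7,U_2]\le U_0U_1$. The groups $U_4,U_0,U_1,U_7$ generate $G$, because $U_7^{\mu_4}=U_5$. So $(s-1)^2\kappa=0$, and Lemmas \ref{l:square} and~\ref{l:move} give $S=G$.

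\smallskip
\emph{Step 3: the remaining type, for $n=4$ and $n=6$.} By Steps 1 and~2, the structure on the panels that are now called points is invariant. By Lemma~\ref{l:hua} and Proposition~\ref{p:weyl}, it is induced by a polarized embedding of the shadow space of that one type. Condition (M) for this embedding says that $C^*$ is always $1$. By \eqref{e:both}, we then have $C(\gamma;y,y')=1$ as soon as each of $y,y'$ has a neighbour opposite all lines of $\gamma$.

We check this for the paths of Lemma~\ref{l:rel} that are used in Lemma~\ref{l:M}. In both cases $s\in U_3$. The neighbours of $y$ to be avoided are $M^*$ and the projections on $y$ of $M$ and $sM$, and for $n=6$ also those of $tM$ and $stM$. For $n=6$ the group $U_3$ is long. It fixes all neighbours of the vertex $8$ and commutes with $U_1$, so it fixes all neighbours of $y$. In both cases, then, at most three of the $q+1$ neighbours are excluded. The same holds for $y'$, and the proof of Lemma~\ref{l:M} applies.
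\end{proof}

\subsection{Arbitrary rank}

\begin{proof}[Proof (of Proposition~\ref{p:inv})]
Take a chamber of $M$ and an apartment containing it. The corresponding rank one groups $G_j$, $j\in I$, generate $G$. For $j\ne k$, let $R\supseteq M$ be the residue of type $\{j,k\}$.

If $j$ is adjacent to $k$, then $\langle G_j,G_k\rangle$ induces on the polygon $R$ the group generated by its root groups. Lemmas \ref{l:M} and~\ref{l:chamber}, applied to each translate of $R$, give $G_j,G_k\le S$. There is at least one such $j$.

Otherwise $R=M\times N$, and $G_j$ acts trivially on the first factor. Let $\nu,\nu',\nu''\in N$ be distinct. Apply Lemma~\ref{l:flat} in $R$ to the closed gallery through $(c,\nu),(d,\nu),(d,\nu'),(c,\nu')$, with $y=(z,\nu'')$ and $y'=(z',\nu'')$. It shows that $[c,d;z,z']$ has the same value on $M\times\{\nu\}$ and on $M\times\{\nu'\}$. This holds in every translate of $R$, so $G_j\le S$.
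\end{proof}

\section{The minimal polarized embedding of an invariant structure}\label{s:min}

\subsection{Existence}

\begin{proposition}\label{p:ex}
Every invariant $\DD$-structure is induced by a polarized presheaf.
\end{proposition}

\begin{proof}
For finite $\De$ this follows from Lemma~\ref{l:hua} and Proposition~\ref{p:weyl}. So let all panels be infinite, and take any presheaf with the given structure.

Let $\gamma$ be a closed gallery. We claim that $\hol_y(\gamma)$ is the same for all $y\in\Op(\gamma)$. By Lemma~\ref{l:conn}, it suffices to compare two chambers $y,y'\in\Op(\gamma)$ in one panel $E$. Consider a step $x,x'$ of $\gamma$ in a panel $M$. If $M$ is not opposite $E$, then $\proj_My=\proj_My'$ and $\proj_Ex=\proj_Ex'$. So we are done by \eqref{e:hol}, unless the panels opposite $E$ are $K$-panels.

In that case, the unipotent radical of the stabilizer of $E$ fixes $E$ chamberwise and is transitive on the panels opposite $E$. By invariance, these panels all induce the same projective structure on $E$ under projection. The right side of \eqref{e:hol} is then
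\[
\prod_i[\proj_Ex_{i-1},\proj_Ex_i;y,y'],
\]
taken over all steps of $\gamma$. This product telescopes to $1$, which proves the claim.

Call the common value $\omega(\gamma)$. Closed galleries are closed walks in the incidence graph of chambers and panels. Any finite set of galleries can be evaluated with a single $y$, so $\omega$ is a homomorphism from the first homology group of this graph to $\DD^*$. Rescaling the injections $V_x\to V_M$ does not change the structure, and it can multiply $\omega$ by any such homomorphism. We may therefore assume that $\omega=1$.

Finally, let $\gamma$ be a closed gallery in $O(y)$. Each chamber of $\gamma$ is opposite some chamber of the dual point containing $y$. As the panels are infinite, that dual point contains a chamber $y'\in\Op(\gamma)$, by the descent argument in the proof of Lemma~\ref{l:conn}. Since $O(y')=O(y)$, we get $\hol_y(\gamma)=\hol_{y'}(\gamma)=1$. Now apply Lemma~\ref{l:flat}.
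\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{l:apt}
Let $\De$ be a Moufang $n$-gon with an invariant $\DD$-structure, where $|\DD|\ge3$. Then every apartment lies in some $O(y)$.
\end{lemma}

\begin{proof}
By transitivity it suffices to find one such apartment. We use the notation of Section~\ref{s:inv}. If the panels are infinite, Lemma~\ref{l:conn} applies, so let $\De$ be finite.

Suppose that $K=\{k\}$ and $|\DD|\ge n$, and let $x_1,\dots,x_n$ be the points of an apartment. Suppose that a copoint $y$ is opposite $x_1,\dots,x_{j-1}$ but not $x_j$. Take a coline on $y$ that is further from $x_j$. On it, take a copoint other than $y$ and the projections of $x_1,\dots,x_{j-1}$. This copoint is still opposite $x_1,\dots,x_{j-1}$ and is further from $x_j$ than $y$ is. Repeating this gives a copoint opposite all the $x_i$.

This settles all octagons, where Lemma~\ref{l:hua} forces $|K|=1$ and $|\DD|\ge8$. It settles hexagons with long root groups of order $2$, where $|K|=1$ and $|\DD|=8$. It also settles $n=3$ with $|K|=1$.

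For $n=3$ and $K=I$, take the coordinate triangle. Let $y$ consist of the point $(1,1,1)$ and the line $[1,\lambda,-1-\lambda]$, with $\lambda\ne0,-1$.

For $n=4$, take the quadrangle $b,a,sa,sb$ with $1\ne s\in U_3$. Its points are opposite any neighbour $y\ne4,6$ of $M^*$. If $K=I$, then $y$ has at least four neighbours. Only $M^*$ and the projections of $M$ and $sM$ fail to be opposite all four lines.

Finally let $n=6$, with long root groups of order at least $3$. We find a chamber opposite every chamber of an apartment, so we may name the types in such a way that $U_3$ is long. Take non-trivial elements $s\in U_3$ and $t\in U_5$. Since $[U_1,t]=U_3$, we have $s^{-1}t=utu^{-1}$ for some $1\ne u\in U_1$. Put $c=ub$. Then $b,a,sa,sc,tc,tb$ are the points of an apartment, whose lines are $M,N_a,sM,suN_b,tM,N_b$. Let $y$ be a neighbour of $M^*$ other than the projections of $a,b,c$. It is opposite all six points. As in Step~3 above, $s$ and $t$ fix all neighbours of $y$. So every neighbour of $y$ other than $M^*$ and $\proj_yM$ is opposite all six lines.
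\end{proof}

\begin{proposition}\label{p:un}
Two locally polarized presheaves with the same $\DD$-structure are isomorphic.
\end{proposition}

\begin{proof}
We may assume that they have the same spaces $V_x$ and $V_M$, and that their injections $V_x\to V_M$ differ by scalars $c(x,M)$. If $|\DD|=2$ we are done, so let $|\DD|\ge3$. For a closed gallery put
\[
\omega(\gamma)=\prod_ic(x_{i-1},M_i)/c(x_i,M_i).
\]
This is the ratio of the two holonomies whenever they are defined.

Let $R$ be a rank $2$ residue. Each apartment of $R$ lies in a set $O(y)$ of $R$. This is clear if $R$ is a digon or contains no $K$-panel. Otherwise it follows from Proposition~\ref{p:inv} and Lemma~\ref{l:apt}. By Lemma~\ref{l:flat}, $\omega=1$ on the apartments of $R$. They generate the first homology group of the graph $R$, so $\omega=1$ on all closed galleries in $R$.

Buildings are simply $2$-connected \cite[Theorem 4.3]{Ro89}, so $\omega=1$ on all closed galleries. Hence $c(x,M)=c(x)c(M)$ for suitable scalars $c(x)$ and $c(M)$, and these define an isomorphism.
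\end{proof}

\subsection{The classification}

\begin{proof}[Proof (of Theorem~\ref{A})]
Part (a) follows from Lemma~\ref{l:res} and Proposition~\ref{p:inv}. Part (b) follows from Proposition~\ref{p:ex} and Lemma~\ref{l:min}. Part (c) follows from Proposition~\ref{p:un}, since the hull and the presheaf determine each other up to an automorphism of $\DD$.

For (d) we use the following result of Brouwer, Abramenko and Van Maldeghem (\cite{Br,AVM}; see also \cite[Proposition 1]{Bl}). The set of chambers opposite $y$, and hence also $O(y)$, is connected unless $\De$ has a residue of type $C_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$. For $G_2(3)$ and $|K|=1$, the set $O(y)$ is still connected.

Suppose that $\Gamma$ has a polarized embedding over $\DD$. With a residue of type $C_2(2)$ or $G_2(2)$, all panels have three chambers, so $|\DD|=2$. For ${}^2F_4(2)$ we also have $|\DD|=2$, by (a) and Lemma~\ref{l:hua}. So the second part of Lemma~\ref{l:min} applies whenever $\Gamma\ne\Gamma_0$. Together with Proposition~\ref{p:un}, it shows that all polarized embeddings whose structures lie in a given equivalence class cover one and the same embedding $e_\cF$. Taking a quotient does not change the class. So $e_\cF$ is the unique minimal polarized embedding in that class.
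\end{proof}

\begin{proof}[Proof (of Theorem~\ref{B})]
By Lemma~\ref{l:hua} and Proposition~\ref{p:weyl}, there is no invariant structure if $K$ contains an exceptional node, and otherwise the invariant structures correspond to the families $\sigma$. The embedding in $L_\sigma$ is the embedding $e_\cF$ for that structure, and $L_\sigma$ is irreducible. Now apply Theorem~\ref{A}.
\end{proof}

\section{Absolutely universal embeddings}\label{s:abs}

\begin{proof}[Proof (of Corollary~\ref{C})]
A polarized embedding over $\DD$ exists only if $\DD\cong\FF$. The equivalence classes of invariant $\FF$-structures are the orbits of the diagonal action of $\Aut(\FF)$ on $\Aut(\FF)^K$. Part (a) follows from Theorem~\ref{B} and Remark~\ref{r:L}. If there is an absolute embedding, then all embeddings have equivalent structures. Under the hypotheses of (b), Proposition~\ref{p:weyl} provides inequivalent ones.
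\end{proof}

\begin{proof}[Proof (of Theorem~\ref{D})]
Let $e$ be an embedding with presheaf $\cF$. We show that $\cF$ is locally polarized. The points of $\Gamma$ that meet a rank $2$ residue form a single point, a line, a grid, a projective plane or a thick generalized quadrangle. The restriction of $e$ embeds this geometry. Embeddings of points, lines and projective planes are clearly polarized. A grid spans a $4$-space, and two intersecting lines of the grid span a hyperplane that contains no further point of it. Every embedding of a thick generalized quadrangle is polarized, by the theorem of Buekenhout--Lef\`evre and Dienst (\cite{Di}; see \cite[\S8.5]{VM}).

By Proposition~\ref{p:inv}, the structure of $\cF$ is invariant. By Propositions \ref{p:ex} and~\ref{p:un}, $\cF$ is isomorphic to a polarized presheaf. So the hull of $e$ covers the polarized embedding $e_\cF$, and is therefore polarized. The bijection now follows from parts (a)--(c) of Theorem~\ref{A}.

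In the untwisted case, Lemma~\ref{l:hua} forces $\DD\cong\FF$, and there are $|\Aut(\FF)|^{|K|-1}$ relatively universal embeddings. An absolute embedding exists exactly when this number is $1$.
\end{proof}

\end{document}
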